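\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large A line of CFTs beyond leading order in $1/N$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent The cSYK model of Gross and Rosenhaus has, at infinite $N$, a line of fixed points running from generalized free fields to SYK. We determine its fate at order $1/N$, exactly in the coupling. For every even $q\geq 6$ we obtain the beta function and show that it is strictly negative, so the line is lifted and cSYK is asymptotically free. The whole line is recovered by a coupling-dependent shift of the fermion dimension, which we compute. For $q=4$ no such shift is sufficient. We then give an $\mathcal N=2$ version of cSYK in which every supergraph converges. Its line of fixed points holds to all orders, at any finite $N$ and for each realization of the couplings.

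\tableofcontents

\section{Introduction}

Lines of fixed points are much easier to find at infinite $N$ than at finite $N$. The sextic coupling of the three-dimensional vector model, for instance, is exactly marginal at leading order, but begins to run at order $1/N$ \cite{Pisarski,Benedetti}. To know whether a large $N$ line describes a family of CFTs or a slow flow, one needs the first correction to the beta function. If the line extends to strong coupling, one needs this correction to all orders in the coupling.

A particularly simple line was found by Gross and Rosenhaus \cite{GR}. They took $N$ generalized free Majorana fermions in one dimension, with propagator
\be \label{G0}
G_0(\tau)=\frac12\, u(\tau)~,\qquad u(\tau)\equiv\frac{\sgn(\tau)}{|\tau|^{2\Delta}}~,
\ee
and added the interaction of the SYK model \cite{SY,Kitaev},
\be \label{Sint}
S_{\rm int}=\frac{i^{q/2}}{q!}\sum_{i_1,\ldots,i_q}\int d\tau\, J_{i_1\ldots i_q}\,\chi_{i_1}\cdots\chi_{i_q}~,\qquad
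\langle J_{i_1\ldots i_q}^2\rangle=\frac{(q-1)!\,J^2}{N^{q-1}}~,
\ee
with Gaussian antisymmetric couplings and even $q$. For $\Delta=1/q$ the interaction is marginal, and the model is called cSYK. At leading order in $1/N$ it is $SL(2,R)$ invariant for every $J$. Its ladder kernel is that of the infrared of SYK multiplied by a number $x$, which goes from $0$ to $1$ as $J$ goes from $0$ to $\infty$. Gross and Rosenhaus suggested that conformal invariance might persist to all orders in $1/N$, and left this question open.

Here we answer it. For $q\geq6$ we find
\be \label{main}
\mu\frac{dJ^2}{d\mu}=-\frac{q(q-1)}{N}\,\gamma(x)\,J^2+O(N^{-2})~,
\ee
where
\be \label{gamma}
\gamma(x)=\frac{x}{\pi^2(q-1)\,b^q}\,\tr\!\left[\frac{g(h)^2}{1-x\,g(h)}\right]~,\qquad b^q=\frac{1-2\Delta}{2\pi}\tan\pi\Delta~.
\ee
Here $g(h)$ is the eigenvalue of the SYK kernel, and the trace runs over the continuous and discrete series of $SL(2,R)$,
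\be \label{trace}
\tr[f(h)]\equiv\int_0^\infty ds\, s\tanh(\pi s)\, f(\tfrac12+is)+\sum_{n=1}^\infty(4n-1)\,f(2n)~.
\ee
Every term in (\ref{gamma}) is positive, so no point with $0<J<\infty$ remains conformal. However, $\gamma$ increases monotonically from zero to infinity, and as a result the line reappears, in its entirety, at
\be \label{line}
\Delta=\frac1q+\frac{q-1}{2N}\,\gamma(x)+O(N^{-2})~.
\ee
At large $q$ the function $\gamma$ is elementary: $\gamma=-\frac2\pi\cot\frac{\pi h_0}{2}$, with $h_0$ the dimension of the lightest bilinear singlet. The case $q=4$ is different. There the two-point function has a squared logarithm at order $1/N$, which a shift of $\Delta$ cannot cancel.

One can also ask for a model that has the all-orders property hoped for in \cite{GR}. We show that giving $\mathcal N=2$ SYK \cite{FGMS} a bilocal kinetic term produces one. It needs neither large $N$, nor a disorder average, nor any tuning.

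The closest earlier work concerns bosonic long-range melonic theories. These also have lines of fixed points at infinite $N$ \cite{BGH1}. Calculations at fixed loop order show that the lines are lifted at finite $N$, and that fixed points can be recovered by moving slightly off marginality \cite{BGH2,BD}. We borrow this last idea, but our beta function is exact in the coupling. The $1/N$ correction to the two-point function of colored SYK was studied in \cite{DEM}, where it was argued to be conformal in the infrared once the $h=2$ mode is dropped. That argument rests on the covariance of the integrands, and would not detect a logarithmic divergence. Our counting of powers of $N$ follows the one developed for colored SYK in \cite{BLT}, and the ladder sum we need was diagonalized in \cite{MS}. The trace (\ref{trace}) is analogous to the one that enters the sphere free energy of melonic theories \cite{BGHL}. The mechanism behind the supersymmetric result is the familiar non-renormalization of the superpotential \cite{GSR,Green}.

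In Sec.~\ref{sec:ren} we classify the divergences of cSYK, and show that below order $N^{-(q-2)/2}$ they only renormalize $J$. In Sec.~\ref{sec:beta} we derive (\ref{main}) and (\ref{line}), and treat $q=4$. The supersymmetric model is the subject of Sec.~\ref{sec:susy}, and Sec.~\ref{sec:disc} contains some remarks. In Appendix~\ref{ap} we evaluate $\gamma$ at weak coupling, at large $q$ and at strong coupling, and make two independent checks.

\section{Renormalization} \label{sec:ren}

\subsection{Leading Order}

Let us first collect the results of \cite{GR} that we need. The melon diagrams sum to $G(\tau)=\bar b\,u(\tau)$, where $J^2\bar b^q=b^q(1-2\bar b)$. We label points on the line by $x=1-2\bar b$, so that
\be \label{Jx}
J^2=(2b)^q\frac{x}{(1-x)^q}~,\qquad \frac{d\log J^2}{dx}=\frac{1+(q-1)x}{x(1-x)}~,\qquad 0\leq x<1~.
\ee
The kernel that adds a rung to a ladder is $K=-J^2(q-1)G(\tau_{13})G(\tau_{24})G(\tau_{34})^{q-2}$. Its eigenvalues are $x\,g(h)$, where
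\be
g(h)=-(q-1)\frac{\Gamma(\frac32-\Delta)\Gamma(1-\Delta)}{\Gamma(\frac12+\Delta)\Gamma(\Delta)}\,
\frac{\Gamma(\Delta+\frac h2)\,\Gamma(\frac12+\Delta-\frac h2)}{\Gamma(\frac32-\Delta-\frac h2)\,\Gamma(1-\Delta+\frac h2)}~.
\ee
The dimensions of the bilinear singlets solve $x\,g(h)=1$, so $x$ is an observable.

With $A=(q-1)\Gamma(2-2\Delta)/\Gamma(2\Delta)$, the duplication and reflection formulas give
\be \label{gvals}
g(\tfrac12+is)=-2^{4\Delta-2}A\left|\frac{\Gamma(\frac14+\Delta+\frac{is}2)}{\Gamma(\frac54-\Delta+\frac{is}2)}\right|^2~,\qquad
g(2n)=A\,\frac{\Gamma(2n-1+2\Delta)}{\Gamma(2n+1-2\Delta)}~.
\ee
The first expression is negative. The second is positive, decreases with $n$, and equals $1$ at $n=1$. Hence $1-x\,g(h)>0$ on both series, for all $0\leq x<1$. On both series $|g|\approx A|h|^{4\Delta-2}$ at large $|h|$, so $\tr g^2$ converges precisely when $q>4$.

\subsection{Counterterms}

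Consider first a fixed realization of the couplings. In frequency space $G_0\propto\sgn(\omega)|\omega|^{2\Delta-1}$. A one-particle irreducible (1PI) graph with $V$ vertices, $L$ lines and $E=qV-2L$ legs therefore has degree of divergence
\be
(L-V+1)+(2\Delta-1)L=1-\frac Eq~.
\ee
This is less than one, so the counterterms contain no derivatives. They take the form
\be \label{ct}
\int d\tau\, P_{i_1\ldots i_E}\,\chi_{i_1}\cdots\chi_{i_E}~,\qquad E\leq q~,
\ee
where, at each order, $P$ is an antisymmetric $O(N)$ covariant polynomial in the couplings. The bilocal kinetic term is not of this form. So, as in other long-range models \cite{FMN,PRRZ}, there is no field renormalization.

Now take the disorder average, which joins the vertices in pairs by disorder lines. We call a vertex of a subgraph \emph{open} if its partner lies outside the subgraph. Sorting the subgraphs by their number $r$ of open vertices amounts to expanding $P$ in Wick-ordered polynomials of degree $r$ in the $J_{i_1\ldots i_q}$.

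The first two terms of this expansion are fixed by symmetry. The $r=0$ term is an antisymmetric tensor built from Kronecker deltas, and vanishes. The $r=1$ term is built from deltas and one $J_{i_1\ldots i_q}$. It vanishes unless $E=q$, in which case it is a multiple of $J_{i_1\ldots i_q}$. Thus subgraphs with $r\leq1$ can only rescale $J$. Those with $r\geq2$ make the distribution of couplings non-Gaussian, or generate relevant operators, and we need to know at what order they appear.

\subsection{Powers of $N$} \label{sec:count}

Take a graph contributing to a connected correlator of the singlets $\sum_i\chi_i(\tau)\chi_i(\tau')$. Each disorder line comes with a matching of the $q$ indices at its two ends, and all index lines close into loops. With $D$ disorder lines and $F$ index loops, the graph scales as $N^{F-(q-1)D}$.

We associate to it a bipartite graph $\mathcal B$. This has a node for each disorder line, a node for each index loop, and an edge for each passage of a loop through a disorder line. It is connected, and has $D+F$ nodes and $qD$ edges. Its number of independent cycles is $\ell=qD-D-F+1$, so the Feynman graph scales as $N^{1-\ell}$.

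Suppose the Feynman graph contains a subgraph with $E\leq q$ legs and $r\geq2$ open vertices. Follow the index lines inside this subgraph. Each one that does not close must end either on a leg, or on one of the $rq$ index slots of the open disorder lines. So the number $m$ of strands with both ends on slots obeys
\be
m\geq\frac{rq-E}{2}~.
\ee
Each of these strands is part of an index loop, and supplies two edges of $\mathcal B$, one for each slot. Different slots are different edges, because an open disorder line has only one end in the subgraph. We have thus found $2m$ edges of $\mathcal B$ that involve at most $m+r$ nodes. They form at least $2m-(m+r)+1$ independent cycles, and hence
\be \label{bound}
\ell\;\geq\; m-r+1\;\geq\;\frac{(r-1)(q-2)}{2}~.
\ee

It follows that, up to corrections of relative order $N^{-(q-2)/2}$, the averaged theory is renormalized by the single coupling $J$. To this accuracy, all renormalized singlet correlators are annihilated by
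\be \label{CS}
\mu\frac{\partial}{\partial\mu}+\beta\frac{\partial}{\partial J^2}~,\qquad \beta=\mu\frac{dJ^2}{d\mu}~.
\ee
For $q\geq6$ this includes the $1/N$ correction.

\section{The Beta Function} \label{sec:beta}

Until Sec.~\ref{sec:q4} we take $q\geq6$.

\subsection{Vertex Correction}

We need the 1PI graphs with $q$ legs and one open vertex. Attach the legs to the partner of that vertex. This gives a vacuum graph with a marked disorder line, and it corrects the vertex at relative order $N^{-\ell}$.

Any part of $\mathcal B$ that hangs from the marked node by a single edge is a self-energy insertion on a leg. This is excluded by irreducibility, unless the insertion is empty. For $\ell=0$ only the bare vertex remains, so $\beta$ vanishes at leading order, as found in \cite{GR}.

For $\ell=1$, the same reasoning shows that the cycle of $\mathcal B$ must pass through the marked node. Let it pass through $n$ other disorder lines. The case $n=0$ is either the bare vertex, or a vertex with two of its legs joined, which is zero. For $n\geq1$, each index loop on the cycle joins two consecutive disorder lines by a pair of propagators, either straight or crossed. The trees attached to the cycle are melonic insertions, which turn $G_0$ into $G$. In other words, two of the $q$ fermions leaving the open vertex exchange an $n$-rung ladder, and the others are spectators.

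The correction to the vertex is therefore a sum over the $\binom q2$ pairs of its legs. For each pair it is the same as the $1/N$ correction to the composite operator $\chi_i\chi_j$, with $i\neq j$. Since counterterms first appear at order $1/N$, the sum of these graphs has no subdivergences. The coefficient of its logarithm is then independent of the regulator, and we may find it by point splitting.

\subsection{Four-Point Function}

For $i\neq j$, with no sum, we have
\be \label{4pt}
\langle\chi_i(\tau_1)\chi_i(\tau_2)\chi_j(\tau_3)\chi_j(\tau_4)\rangle=G(\tau_{12})G(\tau_{34})\left[1+\frac1N\mathcal F(z)\right]~,\qquad z=\frac{\tau_{12}\tau_{34}}{\tau_{13}\tau_{24}}~,
\ee
where $\mathcal F$ is the sum of ladders with at least one rung. We want the limit $\tau_2\to\tau_3$, in which $1-z=\tau_{14}\tau_{23}/(\tau_{13}\tau_{24})$ goes to zero.

Maldacena and Stanford \cite{MS} expanded the SYK ladders in the eigenfunctions
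\be \label{Psi}
\Psi_h(z)=\frac12\int_{-\infty}^\infty dy\,\frac{|z|^h}{|y|^h\,|z-y|^h\,|1-y|^{1-h}}~.
\ee
In our notation, their result is that the $n$-rung ladder, divided by $G(\tau_{12})G(\tau_{34})$, equals $\tr[g^{n+1}\Psi_h]/(\pi^2(q-1)b^q)$. For $h=2,4,\ldots$ and $0<z<1$ the eigenfunction is a conformal block,
\be \label{Psid}
\Psi_h(z)=\frac{\Gamma(h)^2}{\Gamma(2h)}z^h\,{}_2F_1(h,h,2h,z)=\int_0^1\frac{dy}{y(1-y)}\left[\frac{z\,y(1-y)}{1-zy}\right]^h~.
\ee
In cSYK each rung carries an extra factor of $x$, so
\be \label{F}
\mathcal F(z)=\frac{x}{\pi^2(q-1)b^q}\,\tr\!\left[\frac{g(h)^2}{1-x\,g(h)}\,\Psi_h(z)\right]~.
\ee
Because $1-xg>0$, the ladder sum has no singularity anywhere on $0\leq x<1$.

As $z\to1$, the integral (\ref{Psi}) is dominated by $|1-z|\ll|1-y|\ll1$, where the integrand is $1/|1-y|$. The same happens in (\ref{Psid}). So on both series
\be
\Psi_h(z)=-\log(1-z)+O(1)~,
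\ee
with a coefficient that is independent of $h$.

We may take this limit under the trace. On the continuous series, (\ref{Psi}) gives $|\Psi_h|\leq\Psi_{1/2}$. On the discrete series, the bracket in (\ref{Psid}) is less than one, so $\Psi_h$ is bounded by the same integral at $h=1$, which is $-\log(1-z)$. Thus $\Psi_h/\log(1-z)$ is bounded near $z=1$, uniformly in $h$. Since $\tr g^2$ is finite, dominated convergence gives
\be
\mathcal F(z)\approx-\gamma(x)\log(1-z)~,\qquad z\to1~,
\ee
with $\gamma(x)$ as in (\ref{gamma}).

If the points are split by $\tau_{23}=1/\Lambda$, then at scale $\mu$ the operator $\chi_i\chi_j$ is multiplied by $1+\frac\gamma N\log\frac\Lambda\mu$. Its dimension is $2\Delta-\gamma/N$. Summing over the pairs of legs of the vertex,
\be
J(\mu)=J(\Lambda)\left[1+\frac{q(q-1)}{2N}\,\gamma(x)\log\frac\Lambda\mu\right]~,
\ee
which is (\ref{main}).

\subsection{The Flow}

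Using (\ref{Jx}), the flow along the line is
\be \label{flow}
\mu\frac{dx}{d\mu}=-\frac{q(q-1)}{N}\,\frac{x(1-x)}{1+(q-1)x}\,\gamma(x)~.
\ee
The measure (\ref{trace}) is positive and $1-xg>0$, so $\gamma>0$ for $0<x<1$. The theory therefore flows to generalized free fields in the ultraviolet, and toward SYK in the infrared.

The running is visible in the two-point function. Since $2\bar b=1-x$, (\ref{CS}) gives
\be \label{Glog}
G(\tau)=\bar b\,u(\tau)\left[1-\frac{q(q-1)}{N}\,\frac{x\,\gamma(x)}{1+(q-1)x}\,\log(\mu|\tau|)+\frac{\rm const}{N}+\ldots\right]~.
\ee
This logarithm should not be mistaken for an anomalous dimension at a fixed point. The field is not renormalized, and by (\ref{CS}) the same drift of $x$ occurs in the four-point function, where it changes the spectrum.

\subsection{A Line of Fixed Points} \label{sec:line}

Now let $q\Delta=1+\varepsilon/N$. The interaction has classical dimension $1+\varepsilon/N$, while the change in $\gamma$ is of higher order. So
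\be
\beta=\frac{2J^2}{N}\left[\varepsilon-\frac{q(q-1)}2\,\gamma(x)\right]+O(N^{-2})~.
\ee
The function $\gamma$ vanishes at $x=0$. It diverges as $x\to1$, because of the $h=2$ term. It is strictly increasing, since
\be
\gamma'(x)=\frac{1}{\pi^2(q-1)b^q}\,\tr\!\left[\frac{g(h)^2}{(1-x\,g(h))^2}\right]>0~.
\ee
Hence there is no interacting fixed point for $\varepsilon\leq0$, and exactly one for each $\varepsilon>0$. As $\varepsilon$ goes from $0$ to $\infty$, this fixed point passes once through every value of $x$. This is the line (\ref{line}).

The operator that was marginal at infinite $N$ is slightly relevant on this line. A deviation $\delta x$ from the fixed point scales as $\mu^{-y}$, with
\be
y=\frac{q(q-1)}{N}\,\frac{x(1-x)}{1+(q-1)x}\,\gamma'(x)>0~.
\ee

These fixed points are $SL(2,R)$ invariant, for the same reason as in the long-range Ising model \cite{PRRZ}. An $SL(2,R)$ map $f(\tau)$ preserves the free action, and rescales the cutoff locally by $f'(\tau)$. Since the counterterms are local, the net effect is a local change of coupling proportional to $\beta\log f'$. A term with a derivative of $\log f'$ would have to multiply an operator of dimension zero, and the only one is the identity.

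The construction extends to every order at which (\ref{CS}) holds. Indeed $\beta/J^2=2(q\Delta-1)+O(1/N)$, so $\beta=0$ can be solved for $\Delta$ order by order. The line thus exists at least through order $N^{-(q-4)/2}$.

\subsection{The Case $q=4$} \label{sec:q4}

For $q=4$ the trace in (\ref{gamma}) diverges logarithmically. The reason can be seen from (\ref{bound}), which now allows a new subgraph at $\ell=1$, with $r=2$, $E=4$ and $m=2$. Its two strands use up the only cycle of $\mathcal B$, so all other insertions are melonic. The new subgraph is therefore the one-loop bubble, with dressed propagators.

Let $t$ be the logarithm of the length scale. Two nearby vertices contribute to $e^{-S}$ the term
\be
\frac12\,\frac{1}{(4!)^2}\binom42^2(-2)\,(2\bar b^2t)\int d\tau\, J_{ijmn}J_{mnkl}\,\chi_i\chi_j\chi_k\chi_l~,
\ee
with all indices summed, where $2\bar b^2t=\int d\tau\,G(\tau)^2$. This gives the flow
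\be \label{B}
\frac{dJ_{ijkl}}{dt}=B_{ijkl}\equiv-\bar b^2\left(J_{ijmn}J_{mnkl}+J_{ikmn}J_{mnlj}+J_{ilmn}J_{mnjk}\right)~.
\ee
As in the random Thirring model \cite{BNRS}, a term quadratic in the couplings does not change their variance at first order in $t$. It does at second order.

Let $\sigma^2=6J^2/N^3$ be the variance, and let $|\cdot|^2$ denote the sum of squared components. At large $N$ the three terms in (\ref{B}) are uncorrelated, and each has variance $2N^2\sigma^4$. Using $J^2\bar b^4=x/4\pi$,
\be \label{Bnorm}
\frac{\langle|B|^2\rangle}{\langle|J|^2\rangle}=6N^2\sigma^2\bar b^4=\frac{9x}{\pi N}~.
\ee
Regard $B$ as a symmetric bilinear map $B(J,J)$. The solution of (\ref{B}) is
\be
J(t)=J+t\,B(J,J)+t^2B(J,B(J,J))+\ldots~.
\ee
The form $X\cdot B(Y,Z)$ is totally symmetric, since it is proportional to the trace of a product of three symmetric matrices acting on pairs of indices. The $t^2$ term in $|J(t)|^2$ is then $3t^2|B|^2$, and the variance is multiplied by $1+27x\,t^2/(\pi N)$.

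There is no other source of $t^2$ at this order. A squared logarithm needs two divergent subgraphs, either nested or disjoint. At $\ell=1$, a subgraph with $r=1$ contains all but one of the vertices on the cycle, so two of them can be neither nested nor disjoint. One of the two subgraphs must thus be the bubble, and the cycle then has just four vertices. The possibilities are two bubbles, or a bubble inside a three-vertex subgraph, and both are generated by iterating (\ref{B}).

By (\ref{Jx}), $\delta\log\bar b=-\frac{x}{1+3x}\,\delta\log J^2$, so
\be
G(\tau)=\bar b\,u(\tau)\left[1-\frac{27x^2}{\pi(1+3x)N}\log^2(\mu|\tau|)+O\!\left(\frac{\log(\mu|\tau|)}{N}\right)\right]~,\qquad q=4~.
\ee
Shifting $\Delta$ or $J$ by $O(1/N)$ only changes the last term. So for $q=4$ the line is lifted, and it cannot be restored in this way. By (\ref{Bnorm}), an individual realization already flows at a rate of order $N^{-1/2}$.

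\section{A Line of Fixed Points at Finite $N$} \label{sec:susy}

We now construct a variant of cSYK for which the beta function vanishes identically. Take $N$ fermionic chiral superfields and their conjugates,
\be
\Phi_i(\tau,\theta)=\psi_i(\tau)+\theta F_i(\tau)~,\qquad \bar\Phi_i(\tau,\bar\theta)=\bar\psi_i(\tau)+\bar\theta\bar F_i(\tau)~.
\ee
Let them be generalized free fields, whose only nonzero contraction is
\be \label{sprop}
\langle\Phi_i(\tau_1,\theta)\bar\Phi_j(\tau_2,\bar\theta)\rangle=\delta_{ij}\,G_0(\tau_{12}-\theta\bar\theta)~,\qquad \Delta=\frac1{2p}~,
\ee
with $p\geq3$ odd. The fermions have dimension $\Delta$, and the bosons $F_i$ have dimension $\Delta+\frac12$. We add the $\mathcal N=2$ SYK interaction \cite{FGMS},
\be
S_{\rm int}=\frac1{p!}\sum_{i_1,\ldots,i_p}\int d\tau\,d\theta\;C_{i_1\ldots i_p}\Phi_{i_1}\cdots\Phi_{i_p}+{\rm h.c.}~,
\ee
which is marginal. Here $N\geq p$ is arbitrary, and $C$ is any fixed antisymmetric tensor.

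Marginal deformations of this kind appear in the classification of superconformal lines \cite{AW}. In a local supersymmetric theory, a marginal superpotential runs only through wave function renormalization \cite{GSR,Green}, and a bilocal kinetic term has none. One therefore expects a finite theory. We will verify this graph by graph.

In frequency space the propagator is $G_0(\omega)e^{i\omega\theta\bar\theta}$, and every line joins a chiral vertex $a$ to an antichiral vertex $c$. Let $\Omega_{ac}$ be the total frequency carried by the lines from $a$ to $c$. The product of the exponentials is $\exp(i\sum\theta_a\Omega_{ac}\bar\theta_c)$, so the Grassmann integrals give a determinant. Up to a constant, an amputated graph is
\be \label{sgraph}
\int\prod_{\rm loops}d\omega\;\det\hat\Omega\,\prod_{\rm lines}\frac{\sgn(\omega_l)}{|\omega_l|^{1-2\Delta}}~.
\ee
Here $\hat\Omega$ is $\Omega$ with a row or column deleted for each vertex that has an external $F$ or $\bar F$ leg. The graph vanishes if $\hat\Omega$ is not square. The net number of $\Phi$ legs of any subgraph is a multiple of $p$, so there are no tadpole lines forced to have zero frequency.

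We consider a connected graph, with generic external frequencies. By the power counting theorem \cite{Weinberg,LZ}, which applies equally to non-integer powers, (\ref{sgraph}) converges absolutely if two conditions hold. Its degree must be negative whenever a set of loop frequencies is scaled to infinity, and positive whenever a set of line frequencies is scaled to zero.

\subsection*{UV finiteness}

Scale by $\lambda\to\infty$ the loop frequencies of a connected subgraph with $n$ chiral vertices, $m$ antichiral vertices and $L$ lines. Then $\Omega=\lambda\Omega'+O(1)$, where $\Omega'$ is supported on an $n\times m$ block. The large frequencies are conserved at each vertex, so the rows and columns of $\Omega'$ sum to zero. Its rank is therefore at most $\min(n,m)-1$, and this bounds the power of $\lambda$ in $\det\hat\Omega$. The degree of divergence is at most
\be
(L-n-m+1)+(2\Delta-1)L+\min(n,m)-1=\frac Lp-\max(n,m)~.
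\ee
Now $L\leq pn$ and $L\leq pm$, with equality in both only if the subgraph has no legs. So the degree is at most $-1/p$. For a disconnected subgraph these bounds add.

\subsection*{IR finiteness}

Now scale by $\lambda\to0$ the frequencies of $L$ lines, which we call soft. Deleting them leaves connected components $H_0,H_1,\ldots,H_k$. Since the external frequencies are generic, all external legs are attached to the same component, $H_0$. There are $L-k$ independent soft frequencies. If $E_j$ is the number of ends of soft lines on $H_j$, then $\sum_jE_j=2L$ and $E_0>0$.

At $\lambda=0$ the matrix $\hat\Omega$ has one block for each component. Its determinant vanishes at least to the order of its corank, which is $\sum_jd_j$, where
\be
d_j=\tfrac12\left({\rm rows}+{\rm columns}-2\,{\rm rank}\right)_j\geq0~.
\ee
For $j\geq1$, no rows or columns have been deleted and there is no external frequency. If $H_j$ is a single vertex, then $d_j=\frac12$ and $\Delta E_j=\Delta p=\frac12$. Otherwise its rows and columns sum to zero, and the rank bound used above gives $d_j\geq1$. In both cases $\Delta E_j+d_j\geq1$. The degree is thus at least
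\be
(L-k)+(2\Delta-1)L+\sum_{j\geq1}d_j=\Delta E_0+\sum_{j\geq1}\left(\Delta E_j+d_j-1\right)\geq\Delta E_0>0~.
\ee

Every graph therefore converges, and no counterterms are needed. The beta function of $C$ vanishes to all orders in $C$, for every $N$. By the argument of Sec.~\ref{sec:line}, the theory is $SL(2,R)$ invariant. Since this holds for each $C$, it also holds after any disorder average, to all orders in $1/N$.

\subsection*{From generalized free fields to SYK}

It remains to see that $C$ is not a redundant parameter. Take it to be Gaussian, with $N$ large and variance proportional to $J^2/N^{p-1}$. The self-energy is then $\Sigma\propto J^2G^{p-1}$. It was shown in \cite{FGMS} that a positive multiple of (\ref{sprop}) solves the infrared equation $\Sigma*G=-1$.

Our Schwinger-Dyson equation is instead $G^{-1}=G_0^{-1}-\Sigma$. With $G=(1-x)G_0$ it becomes $\Sigma*G=-x$. Since $\Sigma*G$ is proportional to $J^2(1-x)^p$, this is solved by
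\be
J^2\propto\frac{x}{(1-x)^p}~.
\ee
The ladder kernel is also proportional to $J^2(1-x)^p$, so it is $x$ times the kernel of the infrared of $\mathcal N=2$ SYK. Just as in cSYK, the bilinear dimensions vary continuously with $x$, from their generalized free values to their SYK values.

\section{Discussion} \label{sec:disc}

Fermion antisymmetry explains why cSYK is finite at leading order: it removes every divergence that would multiply an $O(N)$ singlet. It does not protect $\chi_i\chi_j$, from which the interaction is built. In the AdS$_2$ description, $-\gamma/N$ is the binding energy of two fermions of different flavor that exchange the tower of fields dual to the bilinear singlets. The positivity of $\gamma$ says that this force is attractive at every coupling.

Our results have definite limits. Those for cSYK are expansions in $1/N$ at fixed $x<1$. The flow (\ref{flow}) reaches the neighborhood of $x=1$ after the scale has changed by a factor exponential in $N$. Once $1-x$ is of order $1/N$, the correction $\gamma/N$ is of order one, and we cannot follow the flow further. We have also not determined whether the line (\ref{line}) continues at order $N^{-(q-2)/2}$ and beyond, where non-Gaussian distributions of the couplings may be required. The result of Sec.~\ref{sec:susy} has no restriction on $N$, but it is an all-orders statement in $C$, rather than a nonperturbative construction. It would be interesting to know whether an exact line of this kind exists without supersymmetry.

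\appendix

\section{Limits of the Beta Function} \label{ap}

\subsection*{Weak coupling}

The leading term in $\gamma$ can be found without the expansion in eigenfunctions. The one-rung ladder is
\be
\frac{q-1}{2}J^2\int d\tau_ad\tau_b\,\left(G_{1a}G_{2b}-G_{1b}G_{2a}\right)G_{ab}^{q-2}\left(G_{a3}G_{b4}-G_{b3}G_{a4}\right)~,
\ee
where $G_{ab}=G(\tau_{ab})$. Set $\tau_2=\tau_3=0$. The logarithm comes from small $\tau_a$ and $\tau_b$, where the integral becomes
\be
G_{12}G_{34}\,\frac{q-1}{2}J^2\bar b^q\int d\tau_ad\tau_b\,\frac{\left(u(\tau_a)-u(\tau_b)\right)^2}{|\tau_{ab}|^{2-4\Delta}}~.
\ee
The integrand is positive, which confirms the sign of $\gamma$. Writing $\tau_a=v\tau_b$, we find
\be
\gamma=(q-1)\,b^q\,I\,x+O(x^2)~,\qquad I=\int_{-\infty}^\infty dv\,\frac{(1-u(v))^2}{|1-v|^{2-4\Delta}}~.
\ee
To evaluate $I$, expand the square and define each term by analytic continuation. Only the cross term survives, and in terms of Euler beta functions,
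\be
I=2{\rm B}(1-2\Delta,1-2\Delta)-4{\rm B}(1-2\Delta,4\Delta-1)=\frac{4\cos^2\pi\Delta}{\cos2\pi\Delta}\,\frac{\Gamma(1-2\Delta)^2}{\Gamma(2-4\Delta)}~.
\ee
Since $x\approx J^2/(2b)^q$ at weak coupling,
\be
\beta=-\frac{q(q-1)^2}{2^qN}\,I\,J^4+\ldots~.
\ee

Agreement with (\ref{gamma}) requires $\tr g^2=\pi^2(q-1)^2b^{2q}I$. As $\Delta\to\frac14$, the large $h$ tail of (\ref{gvals}) gives $\tr g^2\approx\frac94(1-4\Delta)^{-1}$, and the right side has the same pole. As $\Delta\to0$ the right side goes to $\pi^2$, which matches the result below.

\subsection*{Large $q$}

As $q\to\infty$ at fixed $x$, we have $(q-1)b^q\to\frac12$ and $g(h)\to\frac{2}{h(h-1)}$. The lightest singlet has dimension $h_0=\frac12(1+\sqrt{1+8x})$, and
\be
\frac{x\,g^2}{1-xg}=2\left[\frac{1}{h(h-1)-h_0(h_0-1)}-\frac1{h(h-1)}\right]~.
\ee
Let $\Xi(h)=\Gamma'(h)/\Gamma(h)-\Gamma'(1)$. The continuous series contributes to the trace of the bracket
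\be
\int_0^\infty ds\,s\tanh(\pi s)\left[\frac1{s^2+\frac14}-\frac1{s^2+(h_0-\frac12)^2}\right]=\Xi(h_0)~.
\ee
The discrete series contributes
\be
\sum_{n=1}^\infty\left[\frac1{2n-h_0}+\frac1{2n-1+h_0}-\frac1{2n-1}-\frac1{2n}\right]=-\Xi(h_0)-\frac\pi2\cot\frac{\pi h_0}{2}~.
\ee
The digamma functions cancel, leaving
\be
\gamma=-\frac2\pi\cot\frac{\pi h_0}2~,\qquad q\to\infty~.
\ee
At small $x$ this is $2x$, in agreement with the direct calculation, for which $I\to4$.

\subsection*{Strong coupling}

As $x\to1$ the $h=2$ term dominates, and
\be \label{strong}
\gamma\approx\frac{3}{\pi^2(q-1)b^q}\,\frac1{1-x}~,\qquad \mu\frac{d(1-x)}{d\mu}\approx\frac{q-1}{N}\,\gamma\,(1-x)\approx\frac{3}{\pi^2b^qN}~.
\ee

This limit provides a heuristic check on the combinatorial factor in (\ref{main}). The $h=2$ modes are reparametrizations $f(\tau)$. Here their action comes from the bilocal kinetic term, and is nonlocal, of the kind studied in \cite{MSY,Milekhin}. Its coefficient is proportional to $N\bar b\propto N(1-x)$. Let $f'=e^\phi$, with $\langle\phi(\tau)\phi(0)\rangle=-\kappa\log|\tau|$.

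Each fermion is dressed by $e^{\Delta\phi}$, so two nearby fermions acquire a factor $|\tau|^{-\kappa\Delta^2}$. Thus $\gamma/N=\kappa\Delta^2$. Now integrate out the modes between $\mu$ and $\Lambda$, holding $\langle e^\phi\rangle=1$ so that $f$ itself is not rescaled. The factor $e^{\Delta\phi}$ at each end of the kinetic term is multiplied by $(\mu/\Lambda)^{\kappa\Delta(1-\Delta)/2}$. Hence
\be
\mu\frac{d\log(1-x)}{d\mu}=\kappa\Delta(1-\Delta)=\frac{q-1}{N}\,\gamma~,
\ee
which reproduces (\ref{strong}).

\end{document}
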